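# The limit shape of the Discrete Gaussian level lines via calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature, the $(2+1)$D Discrete Gaussian model on an $L\times L$ box above a hard floor rises to a plateau bordered by nested level lines. Chen and Lubetzky (2026) showed that, for every $L$, each of the top level lines is close in Hausdorff distance to a square whose corners are rounded by a Wulff shape. Their proof grows and shrinks droplets in mesoscopic steps, using cluster expansion and random walk approximation.

We give a shorter proof of this theorem, with the same error bounds, that uses neither tool. The main step is an exponential moment bound for the divergence of a slowly varying vector field with values in the Wulff shape. Applied to one explicit field, it locates all the level lines at once.

## 1. Introduction

The $(2+1)$D Discrete Gaussian model ($\mathbb Z$GFF) describes a crystal surface and is dual to the Villain model. On $\Lambda=\{1,\dots,L\}^2$, at inverse temperature $\beta$ and above a hard floor, its law is
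$$\pi(\phi)\propto\exp\Big(-\beta\sum_{x\sim y}(\phi_x-\phi_y)^2\Big),\qquad \phi:\mathbb Z^2\to\mathbb Z_+,\quad \phi=0\text{ off }\Lambda .$$
Write $\hat\pi^k_D$ for the model on $D$ with boundary value $k$ and no floor, $\hat\pi_D=\hat\pi_D^0$, and $\hat\pi_\infty$ for its infinite-volume limit. Throughout, $\beta$ is large and fixed. Put
$$r_k=\frac1{\hat\pi_\infty(\phi_o=k)},\qquad H=\max\Big\{k:r_k\le \frac L{5\beta}\Big\},\qquad N_n=r_{H+1-n}.$$

The *$h$ level lines* are the loops of dual bonds separating $\{\phi\ge h\}$ from $\{\phi<h\}$, split along the northeast diagonal where four bonds meet. Such a loop is an *up-loop* if its higher side is inside, and a *down-loop* otherwise. It is *large* if its length is at least $\log L$.

### 1.1. Previous work on the level lines

Bricmont, El Mellouki and Fröhlich [BEF86] showed that the floor pushes the surface to a diverging height. For the Solid-On-Solid model, Caputo et al. [CLMST16] found the limit shape of the level lines away from critical side lengths. It solves the variational problem studied by Schonmann and Shlosman [SS96].

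For the $\mathbb Z$GFF, Lubetzky, Martinelli and Sly [LMS16] located the plateau at height $H$ or $H+1$. Chen and Lubetzky [CL25] proved an inner bound on the level lines and found their local law along the sides. They completed the shape theorem in [CL26]. That proof needs the law of a level line in boxes of side $L^{2/3+o(1)}$ up to a factor $1+o(1)$, together with the Ornstein–Zernike estimates of [CL25]. It proceeds by induction on the droplet and on the level. A recurring obstacle in this approach is that a level line might be pinned to a wall or to another line; see [IST15, CHKS26].

### 1.2. Main result

Let $\tau$ be the surface tension of a unit step (Section 2.4), and let $\mathcal W=\{w:w\cdot x\le\tau(x)\ \forall x\}$ be its Wulff shape. For a square $S$, let $K_r(S)$ be the union of the translates of $r\mathcal W$ that lie in $S$. Set $\mathscr L_n=\partial K_{N_n}(\Lambda)$.

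**Theorem 1.1** ([CL26, Thm. 1.1]). *Fix $\beta$ large enough and $m\ge1$. Let $\mathfrak L_n$ be the collection of large $(H+1-n)$ level lines. With $\pi$-probability $1-O(L^{-10})$:*

1. *For each $1\le n\le m$, $\mathfrak L_n$ consists of one loop, and $d_{\mathcal H}(\mathfrak L_n,\mathscr L_n)<N_ne^{-\sqrt{\log L}}$.*
2. *The same holds for $n=0$, unless $\mathfrak L_0$ is empty.*

No side length is excluded. We do not treat the other results of [CL26], namely the critical window, the Ferrari–Spohn limit and the $|\nabla\phi|^p$ models.

### 1.3. Proof ideas

The theorem needs the free energy only up to an error slightly smaller than $L$. At that precision, a site on a plateau of height $k$ pays $v(k)=\hat\pi_\infty(\phi_o>k)$ for the floor, and a step pays its $\tau$-length.

*Calibration.* If $u$ takes values in $\mathcal W$, the $\tau$-length of the steps of a profile $f$ is at least $\int f\operatorname{div}u$. The cost of $f$ is therefore at least $\int (v(f)+f\operatorname{div}u)$, which can be minimized point by point. For a suitable $u$, the minimizer is the limit shape and the bound is attained. Such fields are classical in the calculus of variations [ACC05].

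*The exponential moment.* Proposition 3.1 is the probabilistic form of this inequality. It holds however many steps there are and however close they come to the wall, so pinning never has to be considered. We prove it by rewriting the model through Jacobi's triple product, after which the Lieb–Rivasseau inequality [Lie80, Riv80] applies even in a tilted measure. That inequality is known for the untilted Villain model [AHPS21], and our path-reversal proof follows van Engelenburg and Lis [EL23].

*From area to Hausdorff distance.* The calibration controls areas when the floor stops just short of the boundary. Correlation inequalities transfer this control to $\pi$, and a Peierls bound excludes thin fingers. This two-stage plan is familiar from the $L^1$ theory of the Wulff construction [BIV00].

Three further ideas are borrowed. Disagreement polymers come from [CL25], and the block estimate for the floor is a crude form of [CL26, §3]. The observation that a new top line must be born containing a large square is from [CLMST16, CL26].

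### 1.4. Organization

Section 2 states the quoted results and proves the switching lemma. Section 3 treats steps without a floor. Section 4 proves the limit shape in area, and Section 5 proves Theorem 1.1.

## 2. Preliminaries

We identify each site with its unit square, and a planar set with the sites centered in it when needed. A *domain* is a set of sites that lies in a square of side $2L$ and has connected complement. Constants may depend on $\beta$ and $m$. Let
$$\varepsilon=\exp\big(-\sqrt{\log L}\,(\log\log L)^{1/4}\big),\qquad \ell=\lceil\varepsilon^{-5}\rceil=L^{o(1)} .$$
Write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\varepsilon^{-o(1)}Y$. This absorbs powers of $\log L$ and factors $e^{O(\sqrt{\log L})}$.

### 2.1. Quoted results

We use the FKG inequality, monotonicity in the boundary values and the floor, and the four functions theorem [AD78]. All three follow from $w(\phi)w(\psi)\le w(\phi\vee\psi)w(\phi\wedge\psi)$ for the Boltzmann weight $w$.

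We also use the standard low-temperature decay of correlations ([BW82]; see [CL25, §2]). If $|X|\le\ell^2$ and $\operatorname{dist}(X,D^c)\ge\log^2L$, then
$$\|\hat\pi_D(\phi|_X\in\cdot)-\hat\pi_\infty(\phi|_X\in\cdot)\|_{\rm TV}\le L^{-10}.\tag{2.1}$$

**Theorem A** ([LMS16, Thm. 3.1], [CL25, Thm. 2.5]). *For $k\ge2$ and $z\ne o$,*
$$e^{ck/\log k}\le r_k/r_{k-1}\le e^{Ck/\log k},\qquad \hat\pi_\infty(\phi_z=k\mid\phi_o=k)\le e^{-ck^2/\log^2k}.$$

**Theorem B** ([RS17, Prop. 4.3] and Poisson summation). *Let $\rho(X)=\sum_{x\in X}e^{-\beta|x|^2}$. For lattices $M\subset M'$ in $\mathbb R^d$, of any rank, and $x\in\mathbb R^d$,*
$$\rho(M+x)/\rho(M)\le\rho(M'+x)/\rho(M')\le1 .$$

By Theorem A, $v(k)=(1+o(1))/r_{k+1}$. If $r_k=L^{1+o(1)}$, then $k\asymp\sqrt{\log L\log\log L}$ and $1\ll r_{k+1}/r_k\lesssim1$. In particular $r_h\gtrsim L$ for $h\ge H-m$. Let
$$b=\max\{k:r_k\le\varepsilon^2L\}.$$
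Then $v(b)$ and $1/r_{b+1}$ both equal $\varepsilon^{-2+o(1)}/L$, and $e^{-b}$ is smaller than any power of $\varepsilon$.

We will need the bound
$$\hat\pi_\infty(\phi_z>k\mid\phi_o>k)\le\ell^{-3}\qquad(k\ge b,\ z\neq o).\tag{2.2}$$
To prove it, let $j=k+1$ and $\mathcal E=\{\phi_o\ge j,\ \phi_z\ge j\}$. On $\mathcal E\cap\{\phi_o>j\}$, take the cluster of $o$ in $\{\phi>j\}$, fill its holes except one containing $z$, and lower the resulting set by $1$. This preserves $\mathcal E$ and gains at least $\beta$ per boundary bond. The boundary consists of a loop around $o$ and at most one loop around $z$. Summing over these gives $\hat\pi_\infty(\phi_o>j\mid\mathcal E)\le\frac14$, and likewise for $z$. Hence $\hat\pi_\infty(\mathcal E)\le2\hat\pi_\infty(\phi_o=\phi_z=j)$, and Theorem A gives (2.2).

### 2.2. Currents and polymers

A *current* $\mathbf n$ on a finite set $E$ of dual bonds is an antisymmetric integer function on its oriented bonds. Write $\partial\mathbf n$ for its net outflow and $\|\mathbf n\|=\sum_e|\mathbf n_e|$. For an antisymmetric real *tilt* $\theta$, put
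$$Z_E^\theta(\sigma)=\sum_{\partial\mathbf n=\sigma}e^{-\beta\|\mathbf n\|_2^2+\theta\cdot\mathbf n},\qquad Z_E=Z_E^0,\qquad G_E(x,y)=\frac{Z_E(\delta_x-\delta_y)}{Z_E(0)} .$$
By Theorem B, $Z_E(\sigma)/Z_E(0)$ is at most $1$ and increases with $E$. Summing over the value of the current on a new bond $e$ shows that
$$Z_{E+e}(0)/Z_E(0)\ \text{ increases with $E$ and is at most }2.\tag{2.3}$$

The rotated gradient identifies $\phi\sim\hat\pi_D$ with a sourceless current on the set $E(D)$ of bonds bordering $D$. Its connected components, with their values, are the *polymers*. A polymer $\gamma$ is *large* if $\|\gamma\|\ge\log L$, and *small* otherwise. Let $\Gamma$ be the family of large polymers, and let $\bar\phi$ be the height function that they define.

Tile the plane by $\ell\times\ell$ *blocks* of sites. A block is *crowded* if small polymers enclose more than a tenth of its sites. It is *good* if it is not crowded and its closure misses $\Gamma$.

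On each block, let $\phi^\#$ be the largest $k$ such that $\phi\ge k$ on at least half of the block. Then $\phi^\#$ is increasing in $\phi$, and $\phi^\#=\bar\phi$ on good blocks.

Let $\mathcal T$ be the event that $\sum_{\gamma\in\Gamma}\|\gamma\|\le L\log^3L$ and at most $L$ blocks are crowded. On $\mathcal T$, the blocks that are not good have total area at most $L^{1+o(1)}$.

**Lemma 2.1.** *For every domain $D$:*

(a) $\hat\pi_D(|\phi_x|\ge k)\le2e^{-20k}$ *and* $\hat\pi_D(\Gamma\neq\emptyset)\le L^{-20}$;

(b) *any $M$ given blocks are all crowded with probability at most $e^{-M\ell}$;*

(c) $\hat\pi_D(\mathcal T^c)\le3e^{-L\log^3L}$.

*Proof.* Deleting polymers shows that a given family is present with probability at most $\prod e^{-\beta\|\gamma\|}$. Hence, for $g\ge0$,
$$\hat{\mathbb E}_D\exp\sum_{\gamma\text{ present}}g(\gamma)\le\exp\sum_\gamma(e^{g(\gamma)}-1)e^{-\beta\|\gamma\|}.$$
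At most $C_0^t$ polymers with $\|\gamma\|=t$ enclose a given site, where $C_0$ is absolute. Part (a) follows by taking $g=20\|\gamma\|$ for polymers enclosing $x$, and by a union bound.

For (b) and small $\gamma$, let $g(\gamma)$ be the number of sites of the given blocks that $\gamma$ encloses, divided by $\log L$. Then $g\le\|\gamma\|$, so the right side is at most $\exp(M\ell^2/(20\log L))$. Now apply Markov's inequality.

For (c), take $g=\|\gamma\|$ on large polymers, and use (b) with $M=L$ and a union bound. ∎

### 2.3. A switching lemma

A *network* $\mathcal N$ is a countable family of arcs between neighboring dual vertices in a bounded region, with summable positive weights $\lambda_\alpha$. Let $Z_{\mathcal N}(\sigma)$ be the sum of $\prod_{\alpha\in\omega}\lambda_\alpha$ over finite sets of arcs $\omega$ with net outflow $\partial\omega=\sigma$. Put $G_{\mathcal N}(x,y)=Z_{\mathcal N}(\delta_x-\delta_y)/Z_{\mathcal N}(0)$.

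With $q=e^{-\beta}$, Jacobi's triple product reads
$$\sum_{k\in\mathbb Z}q^{k^2}z^k=c_q\prod_{j\ge1}(1+q^{2j-1}z)(1+q^{2j-1}z^{-1}).$$
Replace each oriented bond $e$ of $E$ by parallel arcs of weights $q^{2j-1}e^{\theta_e}$, $j\ge1$. The resulting network satisfies $Z^\theta_E(\sigma)=c_q^{|E|}Z_{\mathcal N}(\sigma)$.

Let $B_x$ be the box of radius $\ell$ around the dual vertex $x$. For a box $B$, let $\mathcal N_B$ consist of the arcs inside $B$.

**Lemma 2.2.** *In every network:*

(a) $G_{\mathcal N}(x,y)G_{\mathcal N}(y,z)\le G_{\mathcal N}(x,z)$ *for distinct $x,y,z$.*

(b) *If $x$ is an interior vertex of a box $B$, then*
$$G_{\mathcal N}(x,z)\le G_{\mathcal N_B}(x,z)+\sum_{y\in\partial B}G_{\mathcal N_B}(x,y)\,G_{\mathcal N}(y,z).$$

(c) *If $\sum_{y\in\partial B_x}G_{\mathcal N_{B_x}}(x,y)\le\frac12$ for all $x$, then $\max G_{\mathcal N}\le2\max_{x,z}G_{\mathcal N_{B_x}}(x,z)$.*

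*Proof.* For (b), assume $x\ne z$. Take $\omega\subset\mathcal N$ with $\partial\omega=\delta_x-\delta_z$, and $\omega'\subset\mathcal N_B$ with $\partial\omega'=0$. Orient $\omega\triangle\omega'$ by keeping the directions in $\omega$ and reversing those in $\omega'$. Let $Y=\partial B\cup\{z\}$. Outside $Y$, every vertex is balanced except $x$, which has one extra outgoing arc.

At each vertex outside $Y$, match the incoming arcs injectively to outgoing arcs. There are $\prod_{w\notin Y}\lceil\deg(w)/2\rceil!$ ways to do so, a number determined by $\omega\triangle\omega'$. Start from the unmatched arc at $x$ and follow the matching until the first visit to $Y$, say at $y$. This trail lies in $B$. Move each of its arcs to the other of the two sets.

The move reverses the trail and preserves both the weight and $\omega\triangle\omega'$. The new pair has $\partial\omega=\delta_y-\delta_z$ and $\partial\omega'=\delta_x-\delta_y$. The same matching now leaves one incoming arc at $x$ unmatched, and following it backward undoes the move. The number of such matchings is the same as before. Therefore
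$$Z_{\mathcal N}(\delta_x-\delta_z)Z_{\mathcal N_B}(0)\le\sum_{y\in Y}Z_{\mathcal N}(\delta_y-\delta_z)Z_{\mathcal N_B}(\delta_x-\delta_y),$$
which gives (b).

For (a), start from $\partial\omega=\delta_x-\delta_y$ and $\partial\omega'=\delta_y-\delta_z$, and take $Y=\{y\}$. Now $z$ also has an extra outgoing arc, but this cannot stop the trail from $x$. The move produces $\partial\omega=0$ and $\partial\omega'=\delta_x-\delta_z$.

For (c), apply (b) with $B=B_x$ at a pair $(x,z)$ that maximizes $G_{\mathcal N}$. ∎

### 2.4. Surface tension and the Wulff shape

Let $G(x)=\sup_EG_E(y,y+x)$. This is the relative weight of a unit step with displacement $x$. By Lemma 2.2(a) it is supermultiplicative, so
$$\tau(x)=-\lim_{k\to\infty}\tfrac1k\log G(kx)\quad\text{exists, and}\quad G_E(x,y)\le e^{-\tau(y-x)}.\tag{2.4}$$
Taking $E$ to be a path gives $\tau(x)\le\beta|x|_1$. Summing over the component that joins the sources gives $\tau(x)\ge|x|_1$. Thus $\tau$ extends to a norm with the symmetries of the square, and it is the support function of $\mathcal W$. Put $\tau_0=\tau(1,0)\le\beta$.

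For convex $K$, let $P(K)$ be the $\tau$-length of $\partial K$. This is monotone, additive under Minkowski sums, and satisfies $P(\mathcal W)=2|\mathcal W|$. The last identity shows that $\mathcal W$ is normalized as in [CL26].

*Remark.* In [CL25, CL26], $\tau$ is written as the decay rate of a polymer sum $\tilde G(x,y)$. Up to a bounded factor, this sum is the expansion of $G(y-x)$ over the component $\gamma$ joining the sources, restricted to those $\gamma$ that enclose neither source.

The restriction does not change the rate. Indeed, $\gamma$ is a chain of 2-edge-connected pieces joined by bridges. Delete it up to the last piece enclosing $x$, and do the same at the other end. If the new endpoints are $x',y'$, then at least $2d$ bonds were deleted, where $d=|x-x'|_1+|y-y'|_1$. Hence
$$G(y-x)\le C\sum_{x',y'}e^{-(2\beta-C_0)d}\,\tilde G(x',y')+Ce^{-(2\beta-C_0)|x-y|_1},$$
where $C_0$ is absolute and the last term covers pieces enclosing both sources. Both rates are norms bounded by $(\beta+C_0)|\cdot|_1$, so they agree.

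## 3. Steps in the surface without a floor

This section proves matching upper and lower bounds on the weight of steps.

**Proposition 3.1.** *Let $D$ be a square domain, and let $u:D\to\mathcal W$ have Lipschitz constant at most $L^{-1+o(1)}$. Then*
$$\hat{\mathbb E}_D\exp\Big((1-\varepsilon^2)\int_D\phi\operatorname{div}u\Big)\le\exp(L^{o(1)}).$$

For the lower bound, let $O$ be the set of sites joined to $D^c$ by a path on which $\phi\le0$. Let $D'$ be the set of sites neither in $O$ nor adjacent to it. Then $D'$ is a domain. Given $D'$ and the heights outside it, the field in $D'$ dominates $\hat\pi^1_{D'}$.

**Proposition 3.2.** *Let $K$ be convex, with the symmetries of the square and diameter at least $\sqrt L$. If a domain $D$ contains the concentric dilate $(1+\varepsilon^5)K$, then*
$$\hat\pi_D(D'\supset K)\ge\exp(-P(K)-\varepsilon L).$$

### 3.1. Proof of Proposition 3.1

Set $\theta_e=(1-\varepsilon^2)\int_eu^\perp\cdot dx$, where $u^\perp\in\mathcal W$ is $u$ rotated by $\pi/2$. By Green's theorem, the expectation equals $Z^\theta_{E(D)}(0)/Z_{E(D)}(0)$. We first estimate this ratio in small boxes, and then add bonds one at a time.

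**Step 1: small boxes.** In a box $B$ of radius $\ell$ we can write $\theta_e=(1-\varepsilon^2)w\cdot e+\theta_e'$, with $w\in\mathcal W$ and $|\theta'_e|\le\zeta=L^{-1+o(1)}$. The first term contributes nothing to a sourceless current. It contributes at most $(1-\varepsilon^2)\tau(y-x)$ to a current from $x$ to $y$. For $E\subset E(D)$ inside $B$ and $x,y\in B$, we claim that
$$Z_E(0)\le Z_E^\theta(0)\le e^{C\ell^2\zeta^2}Z_E(0),\qquad Z_E^\theta(\delta_x-\delta_y)\le Ce^{-\varepsilon^2\tau(y-x)}Z_E(0).\tag{3.1}$$

The first inequality follows from the symmetry $\mathbf n\mapsto-\mathbf n$. For the second, complete the square and use Theorem B.

For the third, consider the sum of $e^{-\beta\|\mathbf n\|_2^2+\theta'\cdot\mathbf n}$ over currents from $x$ to $y$. By (2.4), those with $\|\mathbf n\|\le1/\zeta$ contribute at most $3e^{-\tau(y-x)}Z_E(0)$. The others contribute at most $e^{-1/\zeta}C^{\ell^2}\le e^{-\tau(y-x)}$, and $Z_E(0)\ge1$.

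**Step 2: adding a bond.** Let $E+e\subset E(D)$. Let $\mathcal N$ be the tilted network of $E$ together with some of the arcs of $e$. Partition functions increase when arcs are added. So (3.1) and (2.3) give, for every box $B$ of radius $\ell$,
$$G_{\mathcal N_B}(x,y)\le Ce^{-\varepsilon^2\tau(y-x)}.$$
Since $\varepsilon^2\ell\gg\log L$, Lemma 2.2(c) yields $\max G_{\mathcal N}\le C$.

Now fix $B$ centered at an endpoint of $e$. For the endpoints $x,z$ of $e$, Lemma 2.2(b) gives
$$G_{\mathcal N}(x,z)\le G_{\mathcal N_B}(x,z)+L^{-10}.$$
Adding an arc $\alpha$ from $z$ to $x$ multiplies $Z_{\mathcal N}(0)$ by $1+\lambda_\alpha G_{\mathcal N}(x,z)$. It multiplies $Z_{\mathcal N_B}(0)$ by $1+\lambda_\alpha G_{\mathcal N_B}(x,z)$. Add the arcs of $e$ in turn, and write $E'=E\cap B$. As their weights are summable,
$$\frac{Z^\theta_{E+e}(0)}{Z_E^\theta(0)}\le e^{CL^{-10}}\frac{Z^\theta_{E'+e}(0)}{Z^\theta_{E'}(0)}\le e^{L^{-2+o(1)}}\frac{Z_{E'+e}(0)}{Z_{E'}(0)}\le e^{L^{-2+o(1)}}\frac{Z_{E+e}(0)}{Z_E(0)} .$$
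The last two steps use (3.1) and (2.3). Multiplying over the $O(L^2)$ bonds of $E(D)$ finishes the proof. ∎

### 3.2. Proof of Proposition 3.2

We start with a rate of convergence in (2.4), in the spirit of [Ale97].

**Lemma 3.3.** *If $|y-x|\le\ell^2$ and $E$ contains all bonds within distance $C\ell^2$ of $x$, then $G_E(x,y)\ge\exp(-\tau(y-x)-C\ell\log\ell)$.*

*Proof.* For $z\in\partial[-\ell,\ell]^2$, let $t(z)=-\log G_{B_x}(x,x+z)-\log(16\ell)$. By (2.4), $t(z)\ge\ell/2$.

Suppose that $w\cdot z\le t(z)$ for all such $z$. Then every network with the constant tilt $\theta_e=w\cdot e$ satisfies the hypothesis of Lemma 2.2(c). Hence $G(z)e^{w\cdot z}$ is bounded on $\mathbb Z^2$, and so $w\in\mathcal W$.

By linear programming duality, there are therefore $c_z\ge0$, at most two of them nonzero, with
$$\sum c_zz=y-x,\qquad \sum c_zt(z)\le\tau(y-x).$$
In particular $\sum c_z\le C\ell$. Travel from $x$ to $y$ by $\lfloor c_z\rfloor$ steps of each type $z$, followed by $O(\ell)$ unit steps. A unit step has $G_E\ge e^{-\beta}$. Lemma 2.2(a) and monotonicity in $E$ now give the claim. ∎

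**Step 1: a closed step in an annulus.** Let $A$ be the set of sites in $(1+\varepsilon^5)K\setminus(1+\varepsilon^5/3)K$. Its width is much larger than $\ell^2$. Cut $A$ by a horizontal ray from a central site. Let $E$ be the set of bonds that separate two sites of $A$ and do not cross the ray.

No cycle of $E$ surrounds the hole of $A$. So the lattice $M$ of sourceless currents on $E$ consists of gradients of functions supported in $A$.

Choose a bond $xy$ crossing the ray next to the curve $\partial\big((1+2\varepsilon^5/3)K\big)$. Complete it by a path in $E$ to a circuit, which carries a unit current $\mathbf n_0$. Then $\rho(M+\mathbf n_0)/\rho(M)=e^{-\beta}G_E(x,y)$.

To bound this, go from $x$ to $y$ around the curve. Use $O(\ell^2)$ unit steps near the ray, and $O(L/\ell^2)$ chords of length at most $\ell^2$ elsewhere. Lemmas 2.2(a) and 3.3 give
$$\rho(M+\mathbf n_0)/\rho(M)\ge2\exp(-P(K)-\varepsilon L).\tag{3.2}$$

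**Step 2: inserting the step.** Let $U$ be the union of $K$ and the clusters of $\{\phi\ne0\}$ that meet or neighbor it. Let $\bar U$ consist of $U$ and its neighbors. Thus $\phi=0$ on $\bar U\setminus U$, and $U$ is determined by exploring $\phi$ on $\bar U$.

With probability at least $\frac12$ there are no large polymers, and then $\bar U$ lies in the hole of $A$. For each outcome $(\bar U,\xi)$ of the exploration with this property,
$$\frac{\hat\pi_D(\phi=\xi+1\text{ on }\bar U)}{\hat\pi_D(\phi=\xi\text{ on }\bar U)}=\frac{\rho(M'+\mathbf n_0)}{\rho(M')}.$$
Here $M'\supset M$ is the lattice of gradients of integer functions supported in $D\setminus\bar U$. By Theorem B, this ratio is at least the left side of (3.2).

The events in the numerator are disjoint, being the outcomes of the same exploration applied to $\phi-1$. On each of them $\phi=1$ on $\bar U\setminus U$, so $D'\supset K$. Summing over the outcomes proves the proposition. ∎

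## 4. The limit shape in area

Let $S$ be a square of half-side $a$, where $L\lesssim a\le L$. Take its center as the origin, and write $K_r=K_r(S)$. Set
$$R=a/\tau_0,\qquad V=(1-\varepsilon)S,\qquad F=(1-\varepsilon-\varepsilon^4)S,$$
so that $K_R=R\mathcal W$. Let $\mathcal F=\{\phi\ge0\text{ on }F\}$ and $\mu=\hat\pi_V(\cdot\mid\mathcal F)$.

Let $T=\max\{k:r_k\le R\}$, and fix $s\in[R/2,R]$ with $s\ge r_T$. We call $s\mathcal W$ the *core*. For a level $h$, define three events:

- $\mathsf{Far}$: the set $\{x\in S:\phi^\#_x\ge h\}\,\triangle\, K_{r_h}$ has area greater than $\varepsilon^{1/5}L^2$.
- $\mathsf{Seed}$: the blocks in which fewer than $\frac34$ of the sites have $\phi\ge T$ cover an area at most $\sqrt\varepsilon L^2$ of the core.
- $\mathsf{Seed}'$: we have $\phi^\#\ge T$ on the core, except on an area at most $2\sqrt\varepsilon L^2$.

The event $\mathsf{Seed}$ is increasing. If $\phi,\psi\in\mathsf{Seed}$, then $\phi\wedge\psi\in\mathsf{Seed}'$.

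**Proposition 4.1.** *If $L\lesssim r_h\le0.95s$, then*
$$\mu(\mathsf{Far}\cap\mathsf{Seed}')\le e^{-\sqrt L}\mu(\mathsf{Seed}).$$
*If also $s\ge2.0001\,r_T$, then $\mu(\mathsf{Far})\le e^{-\sqrt L}$.*

### 4.1. The calibration

For $x$ in the interior of $S$, let $\varrho(x)=\max\{r\le R:x\in K_r\}$.

**Lemma 4.2.** *There is a field $u$ on the interior of $S$, with values in $\mathcal W$ and Lipschitz constant at most $L^{-1+o(1)}$ on $(1-\varepsilon/2)S$, whose divergence $\kappa$ satisfies*
$$\kappa=\frac1\varrho\ \text{ off }R\mathcal W,\qquad \frac1R\le\kappa\le\frac1s\ \text{ on }R\mathcal W\setminus s\mathcal W,\qquad \kappa=\frac2s\ \text{ on }s\mathcal W .$$
*Moreover, $\kappa(x)\le C/\operatorname{dist}(x,\text{corners of }S)$, and $\int_{K_r}\kappa=P(K_r)$ for $r\le R$.*

*Proof.* Let $|x|_{\mathcal W}$ be the norm with unit ball $\mathcal W$. On $R\mathcal W$, set $u=x/\max(s,|x|_{\mathcal W})$. Its divergence is $2/s$ on the core and $1/|x|_{\mathcal W}$ elsewhere.

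By symmetry, it remains to define $u$ in the first quadrant. Let $z=(a,a)$, $p=(\tau_0,\tau_0)$ and $\mathcal C=p-\mathcal W+\mathbb R_+^2$. In this quadrant, $x\in K_r$ if and only if $z-x\in r\mathcal C$. Hence $\varrho(x)=\min(R,g(z-x))$, where $g(y)=\sup\{r:y\in r\mathcal C\}$.

The function $g$ is concave and homogeneous of degree one on $(0,\infty)^2$. Also $g(y)\ge|y|_\infty/\tau_0$, because $(\tau_0,0)$ and $(0,\tau_0)$ lie in $\mathcal C$. Off $R\mathcal W$, set
$$u(x)=p-\frac{z-x}{\varrho(x)} .$$
This point lies on the boundary of $\mathcal W-\mathbb R_+^2$ and has both coordinates below $\tau_0$, so it belongs to $\mathcal W$. Where $\varrho=R$ the formula gives $x/R$, so $u$ is continuous.

Euler's identity gives $\operatorname{div}u=2/\varrho-1/\varrho=1/\varrho$. Being concave and bounded, $\varrho$ is $C/\varepsilon$-Lipschitz in the quadrant of $(1-\varepsilon/2)S$. There $\varrho\ge c\varepsilon a$, which yields the Lipschitz bound on $u$. The bound on $\kappa$ follows from the lower bound on $g$.

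Finally, let $\Delta=4\tau_0^2-|\mathcal W|$. Since $K_r$ is the Minkowski sum of $r\mathcal W$ and a square of half-side $a-r\tau_0$,
$$|S\setminus K_r|=\Delta r^2,\qquad P(K_r)=8\tau_0a-2\Delta r.$$
Thus $\int_{K_r}\kappa=2R|\mathcal W|+\int_r^Rt^{-1}\,d(\Delta t^2)=P(K_r)$. ∎

Define the limiting profile, the local cost and the total cost by
$$f=\sum_{k=1}^T\mathbf 1_{K_{r_k}},\qquad J_x(k)=v(k\vee b)+k\kappa(x),\qquad I=\int_FJ_x(f(x))\,dx .$$
Since $K_{r_{b+1}}\supset V$, we have $f>b$ on $V$. Lemma 4.2 gives $\kappa\lesssim1/(\varepsilon L)$ on $V$ and $\int_{S\setminus F}\kappa\lesssim\varepsilon L$. Therefore
$$I=\int_Fv(f)+\sum_{k=1}^TP(K_{r_k})+\tilde O(\varepsilon L).\tag{4.1}$$
As $v(f)\le2/\varrho$, we also have $I\le CL\log L$.

### 4.2. Lower bound on the partition function

**Lemma 4.3.** $\hat\pi_V(\mathcal F\cap\mathsf{Seed})\ge\exp(-I-\tilde O(\varepsilon L))$.

*Proof.* Let $K^{0}=V$, and let $K^k=(1-k\varepsilon^5)(K_{r_k}\cap V)$ for $1\le k\le T$. Then $(1+\varepsilon^5)K^{k+1}\subset K^k$ and $P(K^k)\le P(K_{r_k})$.

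Put $F_k=F\cap K^k\setminus K^{k+1}$, with $K^{T+1}=\emptyset$. These sets are empty for $k\le b$. We have $f=k$ on $F_k$, apart from a total area $\tilde O(\varepsilon^5L^2)$.

Let $\mathcal S$ be the increasing event that, in every block contained in $K^T$, at least $\frac34$ of the sites have $\phi\ge T$. It implies $\mathsf{Seed}$. Let $q_k$ be the infimum, over domains $D\supset K^k$, of
$$\hat\pi_D^k\big(\{\phi\ge0\text{ on }F\cap K^k\}\cap\mathcal S\big).$$
The probability in the lemma is at least $q_0$.

For such $D$ and $k>b$, FKG gives
$$\hat\pi^k_D(\phi\ge0\text{ on }F_k)\ge\prod_{x\in F_k}\hat\pi_D(\phi_x\ge-k)\ge\exp(-|F_k|v(k)-\varepsilon L).$$
Here we used (2.1) at distance at least $\log^2L$ from $\partial K^k$, and Lemma 2.1(a) at the $\tilde O(L)$ remaining sites.

Now apply FKG once more, and then Proposition 3.2 to $\phi-k$ and $K^{k+1}$. For $k<T$ this gives
$$q_k\ge\exp\big(-|F_k|v(k)-P(K_{r_{k+1}})-2\varepsilon L\big)\,q_{k+1}.$$
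Lemma 2.1(a,b) gives $\hat\pi_D^T(\mathcal S)\ge\frac12$, so $q_T\ge\frac12\exp(-|F_T|v(T)-\varepsilon L)$. Multiply these bounds and use (4.1). ∎

### 4.3. Upper bound on the partition function

**Lemma 4.4.** *Given $\Gamma$, let $\mathcal O$ be a union of blocks in $F$ whose closures miss $\Gamma$. Then*
$$\hat\pi_V(\mathcal F\mid\Gamma)\le\exp\Big(-\int_{\mathcal O}v(\bar\phi\vee b)+\varepsilon L\Big).$$

*Proof.* Condition also on all polymers that meet the boundary of a block. The remaining currents in different blocks are then independent.

Consider a block of $\mathcal O$, on which $\bar\phi=k$ say. Let $X$ be its set of sites at distance at least $2\log^2L$ from its boundary. On $X$, the field $\phi-k$ has law $\hat\pi_D$ conditioned on having no large polymer, for a domain $D$ with $\operatorname{dist}(X,D^c)\ge\log^2L$.

By Lemma 2.1(a), (2.1) and symmetry, the conditional probability that $\phi\ge0$ on $X$ is at most
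$$\hat\pi_\infty\big(\max_X\phi\le k\vee b\big)+2L^{-10}.$$
Bonferroni's inequality and (2.2) bound the first term by $1-(1-\varepsilon^4)\ell^2v(k\vee b)$. Multiply over the blocks, and note that $\varepsilon^4|F|v(b)\lesssim\varepsilon^2L$. ∎

*Proof of Proposition 4.1.* Let $\mathcal E$ be $\mathsf{Far}\cap\mathsf{Seed}'$ for the first assertion, and $\mathsf{Far}$ for the second. Fix $\phi\in\mathcal E\cap\mathcal F\cap\mathcal T$, and let $\mathcal O$ be the union of its good blocks inside $F$. Then $|V\setminus\mathcal O|\lesssim\varepsilon^4L^2$, and $\bar\phi=\phi^\#\ge0$ on $\mathcal O$.

**Step 1: pointwise minimization.** For $x\in F$ and $k>b$,
$$J_x(k)-J_x(k-1)=\kappa(x)-1/r_k .$$
For $0\le k\le b$ we have $J_x(k)\ge v(b)\ge J_x(b+1)$, since $1/r_{b+1}\gg(b+1)\kappa(x)$.

By Lemma 4.2, outside the core $f(x)$ therefore minimizes $J_x$ over $k\ge0$. In the core, $f(x)=T$ minimizes it over $k\ge T$. If $s\ge2.0001r_T$, then $T$ is the minimizer over all $k\ge0$ in the core as well. In each case, if exactly one of $k$ and $f(x)$ is at least $h$, then
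$$J_x(k)-J_x(f(x))\ge|\kappa(x)-1/r_h| .$$
Outside the band $\{|\varrho-r_h|\le\varepsilon^{1/4}L\}$, this gain is $\gtrsim\varepsilon^{1/4}/L$. The band has area $O(\varepsilon^{1/4}L^2)$. So on $\mathsf{Far}$ the gain occurs on an area at least $\frac12\varepsilon^{1/5}L^2$.

There are two losses. On $F\setminus\mathcal O$ we lose $J_x(f)\lesssim\varepsilon^{-2}/L$ per unit area. On the exceptional set allowed by $\mathsf{Seed}'$ we lose at most $J_x(T)\lesssim1/L$ per unit area. Both total $\tilde O(\sqrt\varepsilon L)$, while the gain is $\gtrsim\varepsilon^{9/20}L$. Hence
$$\int_{\mathcal O}J_x(\bar\phi)\,dx\ge I+\sqrt\varepsilon L .\tag{4.2}$$

**Step 2: summing over $\Gamma$.** On $\mathcal T$, the discrete Sobolev inequality gives $\|\bar\phi\|_2\le\|\nabla\bar\phi\|_1\lesssim L$. Since $\kappa\lesssim1/(\varepsilon L)$ on $V$, Cauchy–Schwarz yields
$$\int_{\mathcal O}\kappa\bar\phi=(1-\varepsilon^2)\int_V\kappa\bar\phi+\tilde O(\varepsilon L).$$
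Combine this with (4.2) and Lemma 4.4. Every $\Gamma$ that arises from some $\phi\in\mathcal E\cap\mathcal F\cap\mathcal T$ then satisfies
$$\hat\pi_V(\mathcal F\mid\Gamma)\le\exp\Big(-I-\sqrt\varepsilon L+\tilde O(\varepsilon L)+(1-\varepsilon^2)\int_V\kappa\bar\phi\Big).$$

Reversing the signs of all small polymers preserves $\hat\pi_V$, so $\hat{\mathbb E}_V[\phi\mid\Gamma]=\bar\phi$. By Jensen's inequality and Proposition 3.1, the exponential of the last term has mean at most $\exp(L^{o(1)})$. Consequently
$$\hat\pi_V(\mathcal E\cap\mathcal F)\le\exp\big(-I-\sqrt\varepsilon L+\tilde O(\varepsilon L)\big)+\hat\pi_V(\mathcal T^c).$$
The last term is negligible by Lemma 2.1(c), as $I\le CL\log L$. Dividing by the bound of Lemma 4.3 proves both assertions. ∎

## 5. Limit shape of the top level lines

Fix $0\le n\le m$, and write $h=H+1-n$ and $r=r_h=N_n$.

### 5.1. A Peierls bound with defects

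Consider a loop of length $t\ge\log L$ with interior $A\subset\Lambda$, and a set of at most $t/\log^2L$ of its bonds, called *defects*. The loop is an *almost up-loop* if $\phi\ge h$ on the inner side of every bond, and $\phi<h$ on the outer side of every bond that is not a defect. An *almost down-loop* is defined by exchanging the two inequalities. The next lemma adapts [LMS16, Prop. 4.1].

**Lemma 5.1.** *With $\pi$-probability $1-O(L^{-10})$, the event $\mathcal T$ holds, there is no almost down-loop, and every almost up-loop satisfies $|A|>(\beta-30)rt$.*

*Proof.* Let $j=\lceil\log L\rceil$. By Lemma 2.1(a), $\hat\pi_\Lambda(\max|\phi|>j)=O(L^{-18})$. Raising such bounded configurations by $j$ on $\Lambda$ shows that $\hat\pi_\Lambda(\phi\ge0)\ge e^{-CL\log^2L}$. So Lemma 2.1(c) gives the claim about $\mathcal T$.

Also, $\pi$ is dominated by $\hat\pi_\Lambda^j(\cdot\mid\phi\ge0)$. Hence $\max\phi\le2j$, except with probability $O(L^{-18})$.

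Fix a loop and its defects, and require that the heights on both sides of each defect be at most $2j$. For an almost down-loop, raise $A$ by $1$. This gains at least $\beta$ per ordinary bond and loses $O(\log L)$ per defect. So the event has probability at most $e^{-(\beta-o(1))t}$.

For an almost up-loop, lowering $A$ gives the same bound on the event that, in addition, $\phi\ge1$ on $A$. Let $A^\circ$ be the set of sites of $A$ that do not border the loop. The almost up-loop event depends only on the heights outside $A^\circ$. Given those heights, the field in $A^\circ$ dominates $\hat\pi^h_{A^\circ}$. By FKG, the conditional probability that $\phi\ge1$ on $A$ is thus at least
$$\prod_{x\in A^\circ}\hat\pi_{A^\circ}(\phi_x>-h)\ge\exp\big(-(1+o(1))|A|/r-o(t)\big).$$
Here we used (2.1) away from the loop, and Lemma 2.1(a) at the $O(t\log^4L)$ sites near it.

If $|A|\le(\beta-30)rt$, the almost up-loop therefore has probability at most $e^{-29t}$. There are at most $CL^26^t$ choices of loop and defects. Sum over $t\ge\log L$. ∎

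Let $U$ be the union of the interiors of the large $h$ level lines. Put $\sigma=\varepsilon^{1/20}L$, and let $Q_d(x)$ be the square of half-side $d$ centered at $x$.

**Corollary 5.2.** *On the event of Lemma 5.1:*

(a) *The large $h$ level lines are up-loops with disjoint interiors, each of area at least $r^2$. If one exists, then $r\le L/(4(\beta-30))$.*

(b) *Each good block either lies in $U$ and has $\phi\ge h$ on at least $\frac34$ of its sites, or misses $U$ and has $\phi^\#<h$.*

(c) *If $x$ lies on a large $h$ level line, then $|Q_\sigma(x)\cap U|\ge\sigma^2/\log^3L$. If also $Q_\sigma(x)\subset\Lambda$, then $|Q_\sigma(x)\setminus U|\ge\sigma^2/\log^3L$.*

(d) *If $L<4.001\beta r$ and $U\ne\emptyset$, then $U$ contains the central square of side $0.6L$.*

*Proof.* (a) There are no large down-loops. For an up-loop, $|A|\le t^2/16$ gives $t>16(\beta-30)r$. Hence $16(\beta-30)^2r^2<|A|\le L^2$. Two nested up-loops would have a down-loop between them, and it would be large.

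(b) No large loop meets the block. A shorter loop that encloses a site at distance more than $\log L$ from the block's boundary must meet the block, so it belongs to a small polymer. Thus at least $\frac34$ of the sites are enclosed by no short loop. At these sites, $\phi\ge h$ exactly when the site lies in $U$.

(c) Suppose that the first bound fails. Choose $d\in[\sigma/2,\sigma]$ such that the outer layer of $Q_d(x)$ contains $O(\sigma/\log^3L)$ sites of $U$. By (a), the level line leaves $Q_d(x)$.

Take the cluster of $\{\phi\ge h\}\cap Q_d(x)$ that runs along the line from $x$, with adjacency given by the splitting rule. Fill its holes, and call the result $A$. Then $A\subset U$, and its boundary has length $t\ge\sigma/2$. Declare the bonds of this boundary that lie on the boundary of $Q_d(x)$ to be defects. We obtain an almost up-loop with $|A|=O(\sigma^2)\ll rt$, a contradiction.

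For the second bound, use the cluster of $\{\phi<h\}$ on the other side of the line. It misses $U$ by (a), and it yields an almost down-loop.

(d) Let $\eta=10^{-3}$. For $\beta$ large, the interior $A$ of a large loop satisfies $|A|\ge(1-\eta)Lt/4$. Together with $t^2/16\ge|A|$ and $|A|\le L^2$, this gives
$$|A|\ge(1-2\eta)L^2,\qquad t\le4(1+2\eta)L .$$
So $A$ meets at least $(1-2\eta)L$ rows and as many columns, and each contributes two bonds to the loop.

Suppose that a site of the central square lies outside $A$. Then a path in $A^c$, possibly with diagonal steps, joins it to the boundary of the central square of side $0.8L$. By symmetry, we may assume that this path visits at least $0.09L$ rows. Each such row either contributes four bonds, or has at least $0.1L$ sites outside $A$. At most $20\eta L$ rows are of the second kind. Hence $t\ge4(1-2\eta)L+2(0.09-20\eta)L$, a contradiction. ∎

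### 5.2. Proof of Theorem 1.1

By Corollary 5.2(a), we may assume that $r\le L/(4(\beta-30))$. Otherwise $n=0$ and $\mathfrak L_0$ is empty with the required probability. Write $K=K_r(\Lambda)$.

We work on the event of Lemma 5.1. By Corollary 5.2(b), the sets $U$ and $\{\phi^\#\ge h\}$ then differ by an area at most $L^{1+o(1)}$.

**Step 1: outer bound.** Take $S$ concentric with $\Lambda$, of side $(1+2\varepsilon)L$, and take $s=R$. Since $R\ge L/(2\beta)$, we have $r\le0.55R$. The set $F$ contains $\Lambda$ and its neighbors, so $\mu$ dominates $\pi$ on $\Lambda$.

Let $\mathcal A$ be the increasing event that the blocks in $\Lambda$ with $\phi^\#\ge h$ cover an area greater than $\varepsilon^{1/5}L^2$ outside $K_r(S)$. By FKG and Proposition 4.1,
$$\pi(\mathcal A)\le\mu(\mathcal A)\le\mu(\mathcal A\mid\mathsf{Seed})\le e^{-\sqrt L}.$$
As $|K_r(S)\setminus K|=O(\varepsilon L^2)$, we get $|U\setminus K|\lesssim\varepsilon^{1/5}L^2$.

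**Step 2: inner bound.** Let $S\subset\Lambda$, and let $\phi$ and $\psi$ be admissible for $\pi$ and $\mu$ respectively. Then $\phi\vee\psi$ is admissible for $\pi$, and $\phi\wedge\psi$ is admissible for $\mu$. So the four functions theorem gives, for any events $\mathcal A$ and $\mathcal B$,
$$\pi(\mathcal A)\,\mu(\mathcal B)\le\mu\big(\{\phi\wedge\psi:\phi\in\mathcal A,\ \psi\in\mathcal B\}\big).\tag{5.1}$$
Let $\mathsf{Low}\subset\mathsf{Far}$ be the decreasing event that $\phi^\#<h$ on an area greater than $\varepsilon^{1/5}L^2$ of $K_r(S)$.

*Case 1: $L\ge4.001\beta r$.* This covers every $n\ge1$. Take $S\subset\Lambda$ of side $4.001\beta r$, and $s=R$. Then $T=h$ and $s\ge2.0005r$. By (5.1) and Proposition 4.1,
$$\pi(\mathsf{Low})\le\mu(\mathsf{Low})\le e^{-\sqrt L}.$$
Now $K_r(S)$ is the Minkowski sum of $r\mathcal W$ and a square of side comparable to $r$. So $O((L/r)^2)=\tilde O(1)$ such sets cover $K$. Hence $|K\setminus U|\lesssim\varepsilon^{1/5}L^2$, and in particular $U\neq\emptyset$.

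*Case 2: $L<4.001\beta r$.* Here $n=0$. Take $S=\Lambda$ and $s=0.6R$. Then $T=h$ and $r\le0.55R\le0.95s$. The core lies in the central square of side $0.6L$. So, by Corollary 5.2(b,d), $U\ne\emptyset$ implies $\mathsf{Seed}$.

Apply (5.1) with $\mathcal A=\mathsf{Low}\cap\mathsf{Seed}$ and $\mathcal B=\mathsf{Seed}$. Proposition 4.1 gives
$$\pi(\mathsf{Low}\cap\mathsf{Seed})\le\frac{\mu(\mathsf{Far}\cap\mathsf{Seed}')}{\mu(\mathsf{Seed})}\le e^{-\sqrt L}.$$
Hence either $U=\emptyset$ or $|K\setminus U|\lesssim\varepsilon^{1/5}L^2$.

**Step 3: Hausdorff distance.** We have shown that, with probability $1-O(L^{-10})$, either $n=0$ and $U=\emptyset$, or
$$|U\triangle K|\lesssim\varepsilon^{1/5}L^2\ll\sigma^2/\log^3L .$$
In the second case, Corollary 5.2(c) shows that $Q_\sigma(x)$ meets $\partial K$ for every $x$ on a large $h$ level line. So all these loops lie in the $2\sigma$-neighborhood of $\partial K$.

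This neighborhood is an annulus of area $O(\sigma L)\ll r^2$. By Corollary 5.2(a), each loop must surround its hole, and therefore there is exactly one loop.

This loop crosses every ray from the center of $K$. Since $K$ is convex and contains a concentric disc of radius $cL$, each ray meets the annulus in a segment of length $O(\sigma)$. Thus
$$d_{\mathcal H}(\mathfrak L_n,\mathscr L_n)=O(\varepsilon^{1/20}L)<N_ne^{-\sqrt{\log L}}$$
for large $L$, because $N_n\gtrsim L$. A union bound over $0\le n\le m$ completes the proof. ∎
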